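# A short proof that the ∞-category of Lagrangian cobordisms is stable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nadler and Tanaka proved that their ∞-category of non-characteristic Lagrangian cobordisms is stable. We give a short proof. After a linear change of the stabilizing coordinates, the pullback of two cobordisms with a common target is their union along that target. Its universal property comes from one explicit substitution and two elementary estimates.

## 1. Introduction

Let $M$ be an exact symplectic manifold as in [NT, §2], and let $\Lambda\subset M$ be any subset. The objects of $\mathsf{Lag}=\mathsf{Lag}_\Lambda(M)$ are Lagrangian branes in $M\times T^*\mathbb R^n$, for $n$ large. Its morphisms are the cobordisms that are non-characteristic with respect to $\Lambda$.

**Theorem** (Nadler–Tanaka). *The ∞-category $\mathsf{Lag}_\Lambda(M)$ is stable.*

We deduce this from three statements.

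1. The empty brane is a zero object.
2. The pullback of $L_-\xrightarrow{P_-}L\xleftarrow{P_+}L_+$ is obtained by gluing $P_-$ to the reverse of $P_+$ and regarding time as a new stabilizing variable, in the coordinates of §2.
3. The loop functor $\Omega$ is an equivalence, and $\Omega Y\simeq Y[-1]$ for each object $Y$, where $[-1]$ is the shift of grading.

In §6 we also recover the mapping cone of [NT].

**Previous work.** The only proof I know is the original one [NT, §§4–7], which later papers quote [T1, T2]. It constructs a kernel square and then a cone functor on an overcategory. It then shows that a certain edge is invertible. These steps use a sequence of rotations, carvings and isotopies in up to five base coordinates, several of them specified by pictures. Stability theorems for flow categories [AB, HO] and the ∞-groupoid of cobordisms in [KS] concern different categories.

**What is new.** The new part is the proof, together with the description (2) of pullbacks. Its core is Proposition 5: families of maps into a family $B$ of branes are represented by the total space of $B$. The universal family is given by the single formula (4.1). The two-out-of-six property then replaces the higher coherences that [NT] builds by hand.

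Two ideas come from [NT]: turning time into a stabilizing direction, and the observation in its §6.4 that the difficulty is to exchange a stabilizing direction with a homotopy direction. Proposition 5 is modelled on the adjunction between constant sheaves and global sections. Its proof follows the pattern of the recognition of localizations in [HTT, 5.2.7.4].

**Results quoted.** From [NT] we take the construction of the ∞-category and none of the steps toward stability. We use three general facts.

- **(F1)** Cubical sets, with faces and degeneracies only, form a proper monoidal model category. The cofibrations are the monomorphisms, the fibrations are the maps that lift open boxes (Kan fibrations), and weak equivalences are detected by geometric realization [C, Theorem 8.4.38; J].
- **(F2)** A cone $\Delta^0\star V\to\mathcal C$ is a limit if and only if, for $n\ge1$, every map $\partial\Delta^n\star V\to\mathcal C$ that restricts to it on $\{n\}\star V$ extends over $\Delta^n\star V$ [HTT, §§1.2.12–1.2.13]. The dual statement holds for colimits.
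- **(F3)** A pointed ∞-category with pullbacks is stable if $\Omega$ is an equivalence [HTT, 4.4.2.4; HA, 1.4.2.27].

## 2. Definitions

### Branes

A *brane over $\mathbb R^d$* is a properly embedded exact Lagrangian in $M\times T^*\mathbb R^d$ with a primitive, a grading and a relative Pin structure. We impose none of the optional compactness or conicality conditions of [NT, §2.3]. Write $\xi_y$ for the momentum dual to a base coordinate $y$.

A brane is *constant in $y$* over an open set if it is there a product with the zero section in the $y$-direction. It is *collared in $y$* if, for some $\epsilon>0$, it is constant in $y$ over $y<\epsilon$ and over $y>1-\epsilon$. It then has faces at $y=0$ and $y=1$.

### Stabilization

Let $(q,p)$ be the standard coordinates on $T^*\mathbb R^n$. In [NT] the support is $\Lambda\times\{p=0\}$, and one stabilizes by multiplying with the fibre $\{q_{n+1}=0\}$. We use instead the linear symplectic coordinates
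$$u_i=q_i+p_i,\qquad \xi_{u_i}=-q_i .$$
Primitives change by $\sum(p_iq_i+q_i^2/2)$. We transport the other decorations along a path in $SL_2(\mathbb R)$ that turns the fibre through a clockwise quarter-turn. The stabilizing brane of [NT] then becomes the zero section.

So an object is a brane that uses finitely many of the variables $u_1,u_2,\dots$ and is constant in the rest. The distance to the support is comparable to
$$\delta=\operatorname{dist}_M(\,\cdot\,,\Lambda)+\Big(\sum_i(u_i+\xi_{u_i})^2\Big)^{1/2}.$$
A brane with a time coordinate $t$ is *non-characteristic* if $\xi_t$ is bounded below on $\{\delta<\epsilon\}$ for some $\epsilon>0$.

### Substitution

For a brane $W$ and a smooth map $\phi$ into its base, put
$$\phi^*W=W(\phi)=\{(m,y,\xi\circ d\phi_y):(m,\phi(y),\xi)\in W\}.$$
Thus momenta obey the chain rule. Call $\phi$ *admissible* if, near each point, it becomes a submersion after discarding some components in which $W$ is locally constant.

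In that case $\phi^*W$ is, locally over the base, a pullback along a submersion. In suitable coordinates it is a product with a zero section, so it is a properly embedded Lagrangian. Decorations pull back functorially along submersions, so they glue and make it a brane.

A *step function* is a smooth $\lambda:\mathbb R\to[0,1]$ that is $0$ near $(-\infty,0]$, is $1$ near $[1,\infty)$, and has $\lambda'>0$ wherever $0<\lambda<1$. A product of factors $\lambda$ or $1-\lambda$ in distinct variables has no critical values other than $0$ and $1$.

We always choose $\lambda$ to be the identity on a large enough subinterval of $(0,1)$. Then $\lambda^*A=A$ for the finitely many fixed collared branes $A$ under discussion.

### Mapping spaces

For objects $X,Y$, define a cubical set $\mathcal M(X,Y)$. A $k$-cube is a non-characteristic brane with extra collared coordinates $x_1,\dots,x_k,t$, whose faces at $t=0,1$ are $X,Y$, constant in $x$.

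Composition is concatenation in $t$, followed by rescaling. Any two increasing reparametrizations of time are joined by linear interpolation. So the choice of time interval is immaterial, and composition is associative and unital up to homotopy. *Invertible* will mean invertible up to homotopy. All our homotopies are formulas that add one collared coordinate $x$ and commute with faces and degeneracies.

A *path* is a brane with an extra collared coordinate $s$. No condition is imposed on $\xi_s$, and $s$ does not enter $\delta$. Objects are constant paths, and a morphism becomes a path by renaming $t$. For paths $A,B$, define $\mathcal M_s(A,B)$ like $\mathcal M(X,Y)$, but with the extra collared coordinate $s$ and with faces $A,B$ at $t=0,1$. Subscripts, as in $W_0$ and $W_1$, denote faces in the path coordinate.

A *broken path* consists of two paths with a common endpoint, placed over $s\le0$ and $s\ge0$ using the coordinates $1+s$ and $1-s$. It is thus constant in $s$ near $0$ and near $|s|\ge1$. We define $\mathcal M_s$ for broken paths in the same way, with all cubes constant in $s$ near these sets.

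We record one homotopy:
$$\lambda^*\simeq\mathrm{id}\quad\text{on }\mathcal M_s(A,B).\tag{2.1}$$
It is obtained by substituting $(1-\lambda(x))s+\lambda(x)\lambda(s)$ for $s$. The $s$-derivative of this function is positive except where its value is $0$ or $1$, so it is admissible. For broken paths, apply it on both halves.

### Simplices

By [NT, §3], an $n$-simplex of $\mathsf{Lag}$ with vertices $X_0,\dots,X_n$, placed at times $t_0<\dots<t_n$, is represented by the following data. For each $J\subset\{0,\dots,n\}$ with $|J|\ge2$, there is a cube $W_J$ of $\mathcal M(X_{\min J},X_{\max J})$ over the time interval $[t_{\min J},t_{\max J}]$. It has one coordinate $x_i$ for each non-extreme $i\in J$, and
$$W_J|_{x_i=0}=W_{J\setminus i},\qquad W_J|_{x_i=1}=W_{J_{\ge i}}\circ W_{J_{\le i}}.\tag{2.2}$$
Identity edges are constant cobordisms. In particular, invertible morphisms are equivalences in $\mathsf{Lag}$.

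Simplices are taken modulo reparametrization of time. As in [NT], we compute with compatible representatives, meaning that (2.2) holds exactly throughout a given diagram. The appendix derives this convention from the tameness hypothesis of [NT]. Tameness is used nowhere else.

## 3. Two elementary lemmas

**Lemma 1.** *The cubical set $\mathcal M(X,Y)$ is Kan. For paths $A,B$, the restriction*
$$\mathcal M_s(A,B)\to\mathcal M(A_0,B_0)\times\mathcal M(A_1,B_1)$$
*is a Kan fibration. Consequently, so is restriction to $s=\pm1$ for broken paths.*

*Proof.* A lifting problem consists of compatible branes over all faces but one, say $x=1$, of a cube with coordinates $(y_1,\dots,y_m,x)$. In the second statement, $s$ is one of the $y_i$.

By collaring, these branes glue to a brane $W$ over the set where $x<\epsilon$ or some $y_i\notin[\epsilon,1-\epsilon]$. For small $\epsilon$, it is constant in each of these coordinates outside $[\epsilon,1-\epsilon]$. Substitute for $x$ the function
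$$h=\lambda(x)\Big(1-\prod_i\lambda(y_i/\epsilon)\,\lambda((1-y_i)/\epsilon)\Big).$$
Since $h=0$ when all $y_i\in[\epsilon,1-\epsilon]$, the result is defined over the whole cube.

If $0<h<1$, then either $h_x\ne0$, or $h_{y_i}\neq0$ for some $y_i\notin[\epsilon,1-\epsilon]$. So the substitution is admissible. It preserves the given faces, the ends in time, $\delta$ and $\xi_t$. ∎

**Lemma 2.** *Let $a:X_0\to X_1$ and $b:Y_0\to Y_1$ be morphisms, regarded as paths in a variable $r$. Then*
$$b\circ R_0\simeq R_1\circ a$$
*as functions of $R\in\mathcal M_r(a,b)$. The same holds if everything carries a further path or broken path coordinate $s$.*

*Proof.* On the time interval $[-1,2]$, substitute for $r$ the function
$$h(x,t)=\lambda(x)\lambda(t+1)+(1-\lambda(x))\lambda(t-1).$$
It has the form
$$h=\lambda(x)\lambda(t+1),\qquad h=\lambda(x),\qquad 1-h=(1-\lambda(x))(1-\lambda(t-1))$$
for $t\le0$, for $0\le t\le1$ and for $t\ge1$, respectively. In the first and last regions $R$ is constant in $t$. So the substitution is admissible in all three.

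The new time momentum is $\xi_t+h_t\xi_r$. Here $h_t$ is bounded and nonnegative. It vanishes except where $R$ equals $a$ or $b$, and there $\xi_r$ is bounded below near the support. So the result is non-characteristic. Its faces at $x=0$ and $x=1$ are $b\circ R_0\circ\mathrm{id}$ and $\mathrm{id}\circ R_1\circ a$. ∎

Write $\mathrm{pt}$ for the one-point brane in the case $M=\Lambda=$ a point. Fix a smooth, concave, nondecreasing function $\psi$ on $(\frac12,\infty)$ that vanishes near $[1,\infty)$ and has $\psi'\to+\infty$ at $\frac12$. The graphs of the differentials of $\psi(t)$ and $-\psi(1-t)$ have $\xi_t\ge0$. They are morphisms
$$z:\emptyset\to\mathrm{pt},\qquad z':\mathrm{pt}\to\emptyset.$$

**Corollary 3.**

**(a)** *Let $c:\gamma\to\gamma'$ be a morphism for $M=\Lambda=$ a point, possibly with a parameter $s$. As functions of $f\in\mathcal M(Y,Z)$, with $f$ and $c$ using disjoint stabilizing variables,*
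$$(Z\times c)\circ(f\times\gamma)\simeq(f\times\gamma')\circ(Y\times c).$$

**(b)** *The spaces $\mathcal M(X,\emptyset)$ and $\mathcal M(\emptyset,X)$ are contractible.*

**(c)** *A morphism $P$ on which $|\xi_t|$ is bounded near the support is invertible.*

**(d)** *For a morphism $P:L_0\to L_1$, restriction $\mathcal M_s(X,P)\to\mathcal M(X,L_0)$ is a weak equivalence.*

*Proof.* Each part is an application of Lemma 2.

(a) Take $R=f(t)\times c(r)$.

(b) With $c=z'$, part (a) gives $f\simeq X\times z'$ on $\mathcal M(X,\emptyset)$. With $c=z$, it gives $f\simeq X\times z$ on $\mathcal M(\emptyset,X)$.

(c) The reverse $\bar P=P(1-t)$ is also non-characteristic. Taking $R=P(\lambda(1-r)\lambda(t))$ gives $\bar P\circ P\simeq\mathrm{id}$. Now exchange $P$ and $\bar P$.

(d) Let $C=P(\lambda(s)\lambda(t))\in\mathcal M_s(L_0,P)$. Then $(C\circ f)_0=\mathrm{id}\circ f$. For $W\in\mathcal M_s(X,P)$, taking $R=W(\lambda(s)\lambda(r),t)$ gives $C\circ W_0\simeq\lambda^*W\simeq W$. So $C\circ-$ is a homotopy inverse. ∎

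## 4. A family of branes is represented by its total space

Let $\mathcal M^+$ and $\mathcal M_s^+$ be defined like $\mathcal M$ and $\mathcal M_s$, with one more stabilizing variable $u_0$. Section 3 applies to them as well.

**Lemma 4.** *If the source and target do not use $u_0$, the inclusions $\iota:\mathcal M\to\mathcal M^+$ and $\iota:\mathcal M_s\to\mathcal M^+_s$ are weak equivalences.*

*Proof.* Given a finite subcomplex of the larger space, choose a variable $u_n$ that it does not use. Rotate the $(u_0,u_n)$-plane through the angle $\frac\pi2\lambda(x)$. This preserves $\delta$, $\xi_t$, the source and the target. It deforms the subcomplex into the smaller space, and it is stationary on the cubes already there. So all relative homotopy groups vanish. ∎

Let $B$ be a broken path, and let $u$ be one of $u_1,u_2,\dots$ that $B$ does not use. Write $B(u)$ for the object obtained by renaming $s$ as $u$. Renaming $s$ as $u_0$ can only increase $\delta$, so it defines a map
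$$j:\mathcal M_s(X,B)\to\mathcal M^+(X,B(u_0)).$$

**Proposition 5.** *There is a vertex $E\in\mathcal M_s(B(u),B)$ such that $jE$ is invertible and, for every object $X$, both $j$ and*
$$E\circ-:\mathcal M(X,B(u))\to\mathcal M_s(X,B)$$
*are weak equivalences.*

*Proof.* The cobordism $E$ will translate the point $s$ of $B$ to $u=0$, and then push everything on either side of that point off to $u=\pm\infty$.

**Step 1: the formula.** Choose three functions.

- Let $\rho(s)=\lambda(1+s)-\lambda(1-s)$. Its critical values are $-1,0,1$. It is the identity near a compact set $S\subset(-1,1)$ outside which $B$ is constant.
- Let $\kappa$ be smooth, with $\kappa(v)=0$ for $v\le-1$, with $0<\kappa'(v)\le1$ for $v>-1$, and with $\kappa(v)-\kappa(-v)=v$. For example, take $\kappa(v)=\frac12\big(v+\sqrt{v^2+e^{-1/(1-v^2)}}\big)$ for $|v|<1$, and $\max(v,0)$ elsewhere.
- Let $T(t)=\lambda(4t-2)/(3-4t)$ for $t<\frac34$, and $T(t)=\infty$ for $t\ge\frac34$. It is nondecreasing and vanishes for $t\le\frac12$.

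With the convention $\kappa(-\infty)=0$, define
$$E=B(\phi),\qquad \phi(s,u,t)=\lambda(2t)\rho(s)+\kappa(u-T)-\kappa(-u-T).\tag{4.1}$$
The function $\phi$ is smooth, because both $\kappa$-terms vanish near every point with $t=\frac34$. It equals $u$ near $t\le0$, and it equals $\rho(s)$ for $t\ge\frac34$. It is independent of $s$ near $s=0$ and near $|s|\ge1$.

We have $\phi_u=\kappa'(u-T)+\kappa'(-u-T)\ge0$, and $\phi_u=1$ when $T=0$. Where $\phi_u=0$, we therefore have $\phi=\rho(s)$ and $\phi_s=\rho'(s)$. So the critical values of $\phi$ lie in $\{-1,0,1\}$, and the substitution is admissible.

**Step 2: $E$ is non-characteristic.** This step uses only the bound $|\rho|\le2$ on $\rho$. If $\beta$ denotes the momentum of $B$ in its path coordinate, then on $E$
$$(\xi_s,\xi_u,\xi_t)=\beta\,(\phi_s,\phi_u,\phi_t).$$
Consider a point with $|u+\xi_u|<1$ and $\xi_t\ne0$. Then $T<\infty$ and $\beta\ne0$. Hence $|\phi|\le1$, which forces $|u|\le T+3$.

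- Suppose $T\le4$. On this range $|\phi_t|\le N\phi_u$ for a constant $N$. Hence $|\xi_t|\le N|\xi_u|\le8N$.
- Suppose $T>4$. Then $\phi_t\ne0$ forces $|u|>3$. Only one $\kappa$-term is nonzero, and $\xi_t=-T'\operatorname{sign}(u)\,\xi_u$. Since $\xi_u$ and $u$ have opposite signs, $\xi_t\ge0$.

Thus $E\in\mathcal M_s(B(u),B)$.

**Step 3: $jE$ is invertible.** In this step we keep writing $s$ for $u_0$. It is now a stabilizing variable, so no collars in $s$ are required.

Deform $\rho$ linearly to a nondecreasing function with values in $[-2,2]$ that is the identity near $[-1,1]$. Every function in this deformation is nondecreasing and is the identity near $S$. So (4.1) stays admissible and keeps its ends. By Step 2, the deformation is a homotopy in $\mathcal M^+$. We may therefore assume that $\rho$ is the identity near $[-1,1]$.

We claim that no point now satisfies all of
$$|u+\xi_u|<1,\qquad|s+\xi_s|<1,\qquad \xi_t\ne0,\qquad T>4 .$$
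As before, such a point has $|u|>3$. By symmetry, assume $u>3$. Then $\beta\kappa'(u-T)=\xi_u<-2$, so $\beta<-2$. Also $\rho(s)\le\phi\le1$, so $s\le1$.

- If $|s|\le1$, then $\xi_s=\beta<-2$.
- If $s<-1$, then $\xi_s=\beta\rho'(s)\le0$.

In both cases $s+\xi_s<-1$, a contradiction.

By the first case of Step 2, it follows that $|\xi_t|\le8N$ near the support. Corollary 3(c) shows that $jE$ is invertible.

**Step 4: two out of six.** Let $E^0$ be $E$ with $u_0$ in place of $u$. Consider
$$\mathcal M(X,B(u))\xrightarrow{E\circ-}\mathcal M_s(X,B)\xrightarrow{\ j\ }\mathcal M^+(X,B(u_0))\xrightarrow{E^0\circ-}\mathcal M_s^+(X,B).$$
The composite of the first two maps is $f\mapsto jE\circ\iota f$. It is a weak equivalence by Step 3 and Lemma 4.

For the last two maps, let $W\in\mathcal M_s(X,B)$ and put
$$R=W\big(\phi(s,u_0,r),\,t\big).$$
This substitution is admissible by Step 1. It does not change $\xi_t$, so $R$ is non-characteristic. Its ends in time are the identity of $X$ and $E^0$, both read in the variable $r$. Its faces at $r=0,1$ are $jW$ and $\iota\rho^*W$. Lemma 2 and (2.1) give
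$$E^0\circ jW\simeq\iota\rho^*W\simeq\iota W .$$
So this composite is also a weak equivalence, by Lemma 4. By the two-out-of-six property, all three maps are weak equivalences. ∎

## 5. Proof of the theorem

### The zero object

By (2.2), a map $\partial\Delta^n\to\mathsf{Lag}$ determines the boundary of a cube in $\mathcal M(X_0,X_n)$. Filling that cube fills the simplex. If $X_0$ or $X_n$ is empty, the cube can be filled by Lemma 1 and Corollary 3(b). By (F2), $\emptyset$ is initial and terminal.

### Recognizing pullbacks and pushouts

Fix objects $L_-$ and $L_+$. Let $\mathrm{Sq}(X,Z)$ be the cubical set of tuples
$$f_\pm\in\mathcal M(X,L_\pm),\qquad g_\pm\in\mathcal M(L_\pm,Z),\qquad H\in\mathcal M_s(X,Z),$$
where $H$ is broken and $H_{\pm1}=g_\pm\circ f_\pm$. By (2.2), its vertices are commutative squares in $\mathsf{Lag}$. The two halves of $H$ are the two triangles, and $H_0$ is the diagonal. By Lemma 1, forgetting $H$ is a Kan fibration.

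Let $\Theta\in\mathrm{Sq}(K,L)$ be a square with sides $k_\pm:K\to L_\pm$ and $P_\pm:L_\pm\to L$. Define Kan cubical sets
$$\mathrm{Over}(X)=\{g_\pm=P_\pm\}\subset\mathrm{Sq}(X,L),\qquad \mathrm{Under}(Z)=\{f_\pm=k_\pm\}\subset\mathrm{Sq}(K,Z).$$

**Lemma 6.** *If $\Theta\circ-:\mathcal M(X,K)\to\mathrm{Over}(X)$ is a weak equivalence for all $X$, then $\Theta$ is a pullback. If $-\circ\Theta:\mathcal M(L,Z)\to\mathrm{Under}(Z)$ is a weak equivalence for all $Z$, then $\Theta$ is a pushout.*

*Proof.* Consider an extension problem as in (F2), where $V$ is the cospan and the vertices of $\Delta^n$ are $X_0,\dots,X_n=K$. The missing simplices are $\Delta^n$ and its joins with the five nondegenerate simplices of $V$. By (2.2), they amount to:

- an $(n-1)$-cube $W$ of $\mathcal M(X_0,K)$ with prescribed boundary;
- an $n$-cube of $\mathrm{Over}(X_0)$ whose face $x_n=1$ is $\Theta\circ W$ and whose other faces are prescribed.

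This is a lifting problem for $\partial\square^{n-1}\subset\square^{n-1}$ against the mapping path fibration of $\Theta\circ-$. That fibration is trivial by hypothesis and (F1), so a lift exists. Reversing the order of the vertices proves the second statement. ∎

We need one piece of notation. Let $A$ be a broken path with ends $L_\pm$. For $W\in\mathcal M_s(X,A)$ and $W'\in\mathcal M_s(A,Z)$, write
$$W'|W\in\mathrm{Sq}(X,Z)$$
for the tuple with $f_\pm=W_{\pm1}$, $g_\pm=W'_{\pm1}$ and $H=W'\circ W$.

### Pullbacks exist

Given $P_\pm:L_\pm\to L$, let $B$ be the broken path with halves $P_-$ and $P_+$. Define $D\in\mathcal M_s(B,L)$ on each half, in the coordinate $y=1-|s|$, by
$$D=P_\pm\big(1-(1-\lambda(y))(1-\lambda(t))\big).$$
It is non-characteristic because the substituted function has bounded nonnegative $t$-derivative. It satisfies $D_{\pm1}=P_\pm$ and $D_0=\mathrm{id}_L$. We claim that
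$$D|-:\mathcal M_s(X,B)\to\mathrm{Over}(X)\tag{5.1}$$
is a weak equivalence.

Cutting at $s=0$ writes each side as a fibre product of two Kan fibrations over $\mathcal M(X,L)$. On $\mathcal M(X,L)$ the map is $\mathrm{id}_L\circ-$, so it suffices to treat each half. There the map commutes with the projections to $\mathcal M(X,L_\pm)$, and both projections are weak equivalences:

- For the source, this is Corollary 3(d).
- For the target, the projection is a base change of the endpoint map $\mathcal M_s(X,L)\to\mathcal M(X,L)$ for unbroken paths. That map is a trivial fibration by Lemma 1 and Corollary 3(d).

This proves the claim.

Now put $K=B(u)$ and $\Theta=D|E$. Up to reparametrization of time, $\Theta\circ-$ is the composite of $E\circ-$ with (5.1). By Proposition 5 and Lemma 6, $\Theta$ is a pullback.

### The loop functor is an equivalence

Apply this construction to $L_\pm=\emptyset$ and $P_\pm=Y\times z$. Then $B=Y\times\gamma$, where $\gamma$ is the graph of $dG$ for the concave function $G(s)=\psi(1-|s|)$ on $(-\frac12,\frac12)$. We get
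$$\Omega Y\simeq K=Y\times\gamma(u),\qquad D=D_Y=Y\times D_{\mathrm{pt}} .$$

**Lemma 7.** *There is a morphism $c:\gamma(u)\to\mathrm{pt}[-1]$ on which $|\xi_t|$ is bounded near the support.*

*Proof.* First take the graph of $d\big(G(u)-\lambda(t)u^2\big)$. On it $\xi_t$ is bounded, since $|u|<\frac12$.

On its final curve, $p=u+\xi_u=G'(u)-u$ is a diffeomorphism onto $\mathbb R$. So that curve has the form $q=\ell'(p)$. Normalize $\ell$ so that the primitive of $p\,dq$ on it is $pq-\ell$. Continue with the cobordism
$$q=(1-\lambda(t))\,\ell'(p),\qquad \xi_t=\lambda'(t)\,\ell(p),$$
whose primitive is $pq-(1-\lambda(t))\ell(p)$. On it $\xi_t$ is bounded for $|p|\le1$, and it ends at the stabilizing line $q=0$ with primitive $0$.

During the two steps, the tangent line at the origin makes one clockwise half-turn. This is the grading shift $[-1]$. ∎

By Corollary 3(c), $Y\times c$ is invertible. Thus $\Omega Y\simeq Y[-1]$.

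**The square $\Theta=D_Y|E$ is also a pushout.** Fix $Z$. The space $\mathrm{Sq}(K,Z)$ fibres over $\big(\mathcal M(K,\emptyset)\times\mathcal M(\emptyset,Z)\big)^2$, whose factors are contractible. So fixing either the $f_\pm$ or the $g_\pm$ gives a weakly equivalent subspace. By Lemma 6, it therefore suffices to show that $f\mapsto f\circ\Theta$ is a weak equivalence $\mathcal M(Y,Z)\to\mathrm{Sq}(K,Z)$.

There are homotopies
$$f\circ\Theta\simeq(f\circ D_Y)\,|\,E\simeq\big(D_Z\circ(f\times\gamma)\big)\,|\,E\simeq D_Z\,|\,\big((f\times\gamma)\circ E\big).$$
The first reparametrizes time, and the second is Corollary 3(a). The third slides the marked time across $f\times\gamma$, which is allowed because $f\times\gamma$ is empty near $s=\pm1$.

The map $D_Z|-$ is a weak equivalence by (5.1), and $j$ is one by Proposition 5. So it suffices to treat the map
$$f\longmapsto j\big((f\times\gamma)\circ E\big)=(f\times\gamma(u_0))\circ jE .$$
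Here $jE$ is invertible. Moreover, Corollary 3(a), with $c$ in the variable $u_0$, gives
$$(Z\times c)\circ(f\times\gamma(u_0))\simeq\iota f[-1]\circ(Y\times c).$$
The morphisms $Y\times c$ and $Z\times c$ are invertible, and $f\mapsto\iota f[-1]$ is a weak equivalence by Lemma 4. Hence $\Theta$ is a pushout.

**Conclusion.** Every object $Y$ is the last vertex of a square that has two zero corners and is both a pullback and a pushout. Its first vertex is equivalent to $Y[-1]$. Since $[-1]$ is a bijection on objects, every object is also the first vertex of such a square.

So the suspension functor $\Sigma$ exists, and the unit and counit of $\Sigma\dashv\Omega$ are equivalences. By (F3), $\mathsf{Lag}_\Lambda(M)$ is stable. ∎

## 6. The Nadler–Tanaka cone

For $P:L_0\to L_1$, take $P_-=P$ and $P_+=L_1\times z$. By §5, the kernel of $P$ is $B(u)$.

The kernel in [NT, §5.1] is $P$, placed in the $(q,p)$-plane with both ends bent down to $p=-\infty$. With a suitable placement and choice of tails, it is
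$$C(P)=B(q)+d\chi,\qquad \chi(q)=-\psi(q+2),$$
where $+$ denotes fibrewise translation. Three cobordisms join $B(u)$ to $C(P)$.

1. The suspension of the shear $q\mapsto q+\lambda(t)p$ joins $B(u)$ to $B(q)+d(q^2/2)$. On it $\xi_t=-\lambda'(t)p^2/2$.
2. The cobordism $B(q)+d\big(q^2/2+\chi(q+T(t))\big)$ joins the latter to $B(q)+d(q^2/2+\chi)$. On it $\xi_t\ne0$ forces $p\le q<-1$.
3. The cobordism $B(q)+d\big(\lambda(t)q^2/2+\chi(q)\big)$ joins this to $C(P)$. On it $q$ is bounded.

In each case $|\xi_t|$ is bounded for $|p|<1$. By Corollary 3(c), $C(P)$ is a kernel of $P$. Hence $C(P)[1]$ is a mapping cone of $P$.

## Appendix. Compatible representatives

This appendix concerns only the definition of $\mathsf{Lag}$. It justifies a convention that [NT] uses without proof.

The branes in [NT, §2.1] are required to be tame. That paper mentions subanalytic sets, but it also uses smooth cutoff functions, which are not subanalytic. We therefore read *tame* as follows: the graph of the primitive is definable in a fixed o-minimal expansion of $\mathbb R_{\mathrm{an},\exp}$ [DM], and time reparametrizations are definable too. All our auxiliary functions can be chosen definable, so all our constructions preserve tameness.

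**Claim.** *Suppose a time reparametrization $\varphi(x,t)=(x,t+w(x,t))$ preserves a tame brane $W$ over an open set of parameters $x$. Then so does $\varphi_\mu=(x,t+\mu(x)w)$, for every cutoff $\mu$ with values in $[0,1]$.*

*Proof.* Take a point of $W$ with $\xi_t\neq0$. Its $\varphi$-orbit lies in the definable subset of $W$ on which $\xi_t\ne0$ and on which $x$, the primitive $F$ and the projection to $M\times T^*\mathbb R^n$ have fixed values. On each cell of this set, $0=dF=\xi_t\,dt$. So $t$ takes only finitely many values on the orbit, which forces $w=0$ at the point.

Thus over $\{w\ne0\}$ the brane has $\xi_t=0$. It is therefore constant in $t$ there, and $\varphi_\mu$ preserves this part.

Over a point with $w=0$, the map $\varphi$ acts on covectors by $\xi\mapsto\xi+\xi_t\,dw$. This is an increasing affine map of each line $\xi+\mathbb R\,dw$. The intersection of $W$ with such a line is definable and invariant, so its finitely many boundary points are fixed. With each $\xi$ it therefore contains the segment from $\xi$ to its image, and in particular $\xi+\mu\xi_t\,dw$.

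So the isotopy $\varphi_{r\mu}$, $0\le r\le1$, carries $W$ into itself, and hence onto itself. It preserves $F$ because $\xi_tw=0$ on $W$. It preserves the other decorations by continuity. ∎

Now suppose compatible representatives $W'_J$ are given on the proper faces of a simplex, and let $(W_J)$ represent the simplex itself. Take a smallest proper face $J$ with $W_J\ne W_J'$, and choose $\varphi$ with $\varphi^*W_J=W'_J$.

The two branes agree for $x$ near the boundary of the cube. By the Claim, we may cut $\varphi$ off so that it is the identity near that boundary. Extend it by the identity on the faces not containing $J$. On larger faces, extend it inductively, using (2.2) on the collars and linear interpolation to the identity inside.

This corrects $W_J$ and changes only faces containing $J$. Repeating the step gives a representative that extends all the $W'_J$. By induction over simplices, every diagram indexed by a finite ordered simplicial complex has compatible representatives, extending any given on a subcomplex.
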